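\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\a{\alpha}
\def\e{\epsilon}
\def\I{\mathcal{I}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Sharp quantitative recurrence for two commuting transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa$ be the largest function such that, in every ergodic system with two commuting transformations, $\mu(A\cap T_1^{-n}A\cap T_2^{-n}A)>\kappa(\mu(A))-\eta$ on a syndetic set of $n$ for every $\eta>0$. Donoso and Sun proved that the exponent in Chu's bound $\kappa(\a)\geq\a^4$ is optimal. We go beyond the exponent and prove the following.
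\begin{itemize}
\item For small sets, the best factor by which Chu's bound can be multiplied is the Ruzsa--Szemer\'edi function, up to a power of the logarithm of that function.
\item We have $\kappa(3/4)=13/32$, and for every large $k$,
$$\kappa\Bigl(\frac{(k-1)(k-2)}{k^2}\Bigr)=\frac{(k-1)(k-2)^4}{k^5}.$$
\item The polygon through the latter points is exactly the popular difference density of corners in $[N]^2$, while $\kappa$ lies strictly above each of its sides. Hence neither $\kappa$ nor Mandache's function is convex.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Quantitative recurrence}

By a theorem of Khintchine \cite{K}, the measure $\mu(A\cap T^{-n}A)$ exceeds $\mu(A)^2-\eta$ for a set of $n$ that is \emph{syndetic}, that is, has bounded gaps. Bergelson, Host and Kra \cite{BHK} obtained the corresponding bound $\mu(A)^3-\eta$ for $A\cap T^{-n}A\cap T^{-2n}A$ when $T$ is ergodic. We consider two commuting transformations generating an ergodic action, and write
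$$c_n(A)=\mu(A\cap T_1^{-n}A\cap T_2^{-n}A).$$
Call $F\colon[0,1]\to[0,1]$ \emph{good} if $\{n\in\Z: c_n(A)>F(\mu(A))-\eta\}$ is syndetic for every such system, every $A$ and every $\eta>0$. The supremum $\kappa$ of all good functions is good.

\begin{ques}\label{Q}
What is $\kappa$?
\end{ques}

Chu \cite{Chu} proved that $\a^4$ is good and that $\a^3$ is not. Chu and Zorin-Kranich \cite{CZ} excluded the exponent $3.19$, and Donoso and Sun \cite[Theorem 1.2]{DS} excluded every exponent below $4$.

Later progress concerns the finitary problem of popular differences for corners. For $W\colon[0,1]^3\to[0,1]$ put
$$t(W)=\int_{[0,1]^6} W(x,y,z')W(x,y',z)W(x',y,z),\qquad m(\a)=\inf\Bigl\{t(W):\int W=\a\Bigr\},$$
and let $\check m$ be the largest convex function below $m$. Mandache \cite{M} showed that the popular difference density over $\mathbb{F}_p^n$ lies between $\check m$ and $m$, and noted that this would determine it if $m$ were convex. Berger \cite{Ber} extended the lower bound to all abelian groups and to $[N]^2$. The ergodic counterpart
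\begin{equation}\label{sandwich}
\check m\leq\kappa\leq m
\end{equation}
follows from Chu's methods, as we explain in Section \ref{S:sys}. Fox, Sah, Sawhney, Stoner and Zhao \cite{FSSSZ} proved that $m(\a)/\a^4\to\infty$ as $\a\to0$. Their lower bound for this ratio is the first power of a function coming from the triangle removal lemma. Their upper bound is the third power of a different function, coming from the diamond-free lemma. Our first result replaces these by matching bounds.

A \emph{Ruzsa--Szemer\'edi graph} is a finite tripartite graph $G$ in which every edge lies in exactly one triangle. If it has $M\geq1$ triangles and parts of sizes $N_1,N_2,N_3$, set
$$\a(G)=\frac{M}{N_1N_2N_3},\qquad L(G)=\frac{(N_1N_2N_3)^2}{M^3},\qquad R(\a)=\inf\{L(G):\a(G)\leq\a\}.$$
Thus $1/L(G)$ is the product of the three edge densities. Ruzsa and Szemer\'edi \cite{RS} proved that $R(\a)\to\infty$ as $\a\to0$. Their construction, based on Behrend's sets \cite{Beh}, gives
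\begin{equation}\label{behrend}
R(\a)\leq\exp\bigl(O(\sqrt{\log(2/\a)})\bigr).
\end{equation}
See Fox \cite{F} and Hunter \cite{Hun} for improvements in the two directions.

\begin{thm}\label{T:small}
There is an absolute constant $c>0$ such that for every $0<\a\leq1$,
$$\frac{c\,R(\a)}{\log^8(2R(\a))}\ \leq\ \inf_{0<\beta\leq\a}\frac{\kappa(\beta)}{\beta^4}\ \leq\ R(\a).$$
\end{thm}

By \eqref{behrend}, this recovers the optimality of the exponent $4$. The upper bound is the construction of \cite{FSSSZ}; the lower bound is new.

To our knowledge, no value of $\kappa$ or $m$ in the open interval $(0,1)$ has been determined. We find infinitely many. For $k\geq3$ let
$$\a_k=\frac{(k-1)(k-2)}{k^2},\qquad \kappa_k=\frac{(k-1)(k-2)^4}{k^5},$$
and let $P$ be the function that is affine on each $[\a_k,\a_{k+1}]$, with $P(\a_k)=\kappa_k$ and $P(1)=1$.

\begin{thm}\label{T:large}
We have $\kappa(3/4)=m(3/4)=\check m(3/4)=13/32$. Moreover, there is $k_0$ such that for every $k\geq k_0$:
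\begin{enumerate}
\item $\kappa(\a_k)=m(\a_k)=\kappa_k$;
\item if $\a_k<\a<\a_{k+1}$, then
$$\check m(\a)=P(\a)<\kappa(\a)\leq m(\a)\leq P(\a)+O((1-\a)^3).$$
\end{enumerate}
In particular, neither $\kappa$ nor $m$ is convex, and $\kappa(1-\e)=1-3\e+\frac{26}{9}\e^2+O(\e^3)$.
\end{thm}

The example at $3/4$ is Mandache's, and the point $(\a_3,\kappa_3)$ gives the exponent $3.19$ of \cite{CZ}. The content of the theorem is in the lower bounds. It resembles the triangle density problem for graphs, where Bollob\'as \cite{Bol} found a polygonal convex minorant and Razborov \cite{Raz} found the arcs above it.

Each side of \eqref{sandwich} is the exact answer to a neighbouring problem.

\begin{thm}\label{T:variants}
\begin{enumerate}
\item If only weakly mixing $\Z^2$-actions are allowed, then the largest good function is $m$, on all of $[0,1]$.
\item For $\a_{k_0}\leq\a\leq1$, as $N\to\infty$,
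$$\min_{\substack{A\subseteq[N]^2\\ |A|\geq\a N^2}}\ \max_{n\neq0}\ \#\{(a,b)\in A:(a+n,b),(a,b+n)\in A\}=(P(\a)+o(1))N^2.$$
\end{enumerate}
\end{thm}

These results do not answer Question \ref{Q} completely. We do not know whether $\kappa=m$ everywhere, and we do not compute $k_0$. Nor do we improve the known bounds on $R$. Theorem \ref{T:small} shows that the growth of $\kappa(\a)/\a^4$ cannot be found without solving the Ruzsa--Szemer\'edi problem.

\subsection{Notation and conventions}
Probability spaces are standard and transformations are invertible. We write $[N]=\{1,\dots,N\}$, and $|S|$ for the measure of a subset $S$ of a probability space. The letters $c$ and $C$, and all implied constants, are absolute and positive unless they are defined otherwise.

A \emph{kernel} is a measurable function $W\colon X_1\times X_2\times X_3\to[0,1]$ on a product of probability spaces. By pulling back, we may always take $X_i=[0,1]$. Subscripts denote marginals: $W_{12}(x,y)=\int W\,dz$, $W_1(x)=\iint W\,dy\,dz$, and so on. For a triple $F=(F_{12},F_{13},F_{23})$ of functions of two variables, let
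$$t(F)=\int F_{12}(x,y)F_{13}(x,z)F_{23}(y,z).$$
Then $t(W)=t(W_{12},W_{13},W_{23})$. The indices $i,j,l$ are a permutation of $1,2,3$, and a pair index $ij$ is unordered unless stated otherwise.

\section{Combinatorial estimates}

This section contains the extremal problems behind the main theorems. It uses no ergodic theory.

\subsection{The functional $t$}
Scaling a kernel gives
\begin{equation}\label{scale}
m(s\a)\leq s^3m(\a)\qquad(0\leq s\leq1),
\end{equation}
and \cite[Lemma 1.6]{Chu}, a form of H\"older's inequality, gives $t(W)\geq\int WW_{12}W_{13}W_{23}\geq(\int W)^4$.

Let $\|W\|_\square=\sup|\int_{S_1\times S_2\times S_3}W|$. Changing one factor at a time shows that $|t(W)-t(W')|\leq3\|W-W'\|_\square$ for kernels $W,W'$. We use the compactness theorem of Lov\'asz and Szegedy \cite{LS} in three variables, as in \cite{FSSSZ}: \emph{every sequence of kernels has a subsequence that converges in $\|\cdot\|_\square$ after measure preserving relabelings of the three coordinates.} The proof is the usual one. Weak regularity gives each kernel a nested sequence of bounded partitions. Along a subsequence the cell measures and cell averages converge at every level, and the limits form a bounded martingale. In particular, all infima of $t$ considered below are attained.

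\begin{prop}\label{P:34}
Every kernel with $\int W=\a$ satisfies $t(W)\geq\frac{13}{32}+\frac74(\a-\frac34)$.
\end{prop}

\begin{proof}
The right side is negative for $\a\leq1/2$, so let $\a>1/2$. Write $W_i=\a+a_i$ and $W_{ij}=\a+a_i+a_j+F_{ij}$, so that $F_{ij}$ has mean zero in each variable. Then
$$t(W)=\a^3+\a\sum_i\|a_i\|_2^2+\sum_{i<j}\int a_ia_jF_{ij}+t(F).$$
Bessel's inequality gives $\sum\|F_{ij}\|_2^2\leq\a(1-\a)\leq1/4$. Hence the third term is at most $\frac12\sum\|a_i\|_2^2$ in absolute value. With $u=\a(1-\a)/3$ we also have
$$|t(F)|\leq\prod\|F_{ij}\|_2\leq u^{3/2}\leq u/8+2u^2.$$
Putting $s=\a-3/4\in[-1/4,1/4]$, we obtain
\[t(W)\geq\a^3-\frac u8-2u^2=\frac{13}{32}+\frac74s+s^2\Bigl(\frac{19}8+s-\frac{(1+2s)^2}{18}\Bigr)\geq\frac{13}{32}+\frac74s.\qedhere\]
\end{proof}

\subsection{Ruzsa--Szemer\'edi graphs}
We extract a Ruzsa--Szemer\'edi graph from an arbitrary kernel by sampling. Sampling is used in a related way by Fox and Zhao \cite{FZ} to compare the diamond-free and removal lemmas. Here the three parts are sampled at different rates.

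\begin{prop}\label{P:sample}
If $\int W=\a>0$ and $t(W)=L\a^4$, then $R(\a)=O(L\log^8(2L))$.
\end{prop}

\begin{proof}
We have $L\geq1$. By \eqref{behrend} we may assume that $\a$ is small and $L\leq\a^{-1/2}$.

Under the probability density $W/\a$, each event $W_{ij}<\a/8$ has probability at most $1/8$, and $W_{12}W_{13}W_{23}$ has mean at most $L\a^3$. So with probability at least $1/2$, all three marginals are at least $\a/8$ and their product is at most $8L\a^3$. On this event, $W_{12}$ and $W_{13}$ each lie in one of $J=O(\log(2L))$ dyadic ranges. Keeping the most likely pair of ranges and scaling down, we get a kernel $W'\leq W$ and numbers $B_1,B_2,B_3=O(L\a)$ with
$$\a':=\int W'=\frac{\a}{2J^2},\qquad W'_{ij}\leq B_l,\qquad B_1B_2B_3=32L\a^3.$$
Put $N_1=\lfloor1/(10B_1)\rfloor$ and $N_i=\lfloor1/(10JB_i)\rfloor$ for $i=2,3$. These are positive because $\a$ is small, so $N=N_1N_2N_3$ satisfies
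$$\frac{1}{256000\,J^2L\a^3}\leq N\leq\frac{1}{32000\,J^2L\a^3}.$$

Sample $N_i$ independent points of $X_i$, and select each of the $N$ triples independently with probability $W'$. The expected number of selected triples is $\a'N$. The expected number of pairs of selected triples with two common points is at most $\frac12\a'N\sum B_iN_i\leq0.15\,\a'N$. The expected number of selected configurations $(x,y,z'),(x,y',z),(x',y,z)$ on six distinct points is at most $N^2t(W)\leq\a'N/16000$.

Delete one triple from each such pair and configuration. For some outcome at least $\a'N/2$ triples survive, and we keep exactly $M=\lceil\a'N/2\rceil$ of them. Let $G$ be the graph formed by their pairs. Its only triangles are the $M$ triples, and these are edge-disjoint. Finally $\a(G)=M/N\leq\a$ and $L(G)\leq8/(\a'^3N)=O(LJ^8)$.
\end{proof}

\subsection{Rainbow kernels}
\begin{defn}
Partition each $X_i$ into $k$ colour classes of measure $1/k$. The indicator of the triples with three different colours is a \emph{rainbow kernel with $k$ colours}.
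\end{defn}

For such a kernel, $W_{ij}$ equals $1-2/k$ on pairs of different colours and $0$ elsewhere. So $\int W=\a_k$ and $t(W)=\kappa_k$. The next result is the core of the paper.

\begin{thm}\label{T:rainbow}
For all sufficiently small $\sigma>0$, every kernel minimizing $t(W)-(3-\sigma)\int W$ is almost everywhere equal to a rainbow kernel with $(\frac{52}{3}+o(1))/\sigma$ colours.
\end{thm}

The proof follows the stability method of extremal graph theory. Steps 1--4 describe a minimizer on average, Step 5 describes it at every point, and Steps 6 and 7 identify it. Asymptotic notation refers to $\sigma\to0$ and is uniform in the minimizer and in all points.

\begin{proof}
Put $h=1-W$, $\e=\int h$ and $d=\e/3$. Expanding the product gives
$$t(W)=1-3\e+\Lambda(h),\qquad\text{where}\quad\Lambda(h)=\sum_i\int h_i^2-t(h)\geq0.$$
So $h$ minimizes $\Psi(h)=\Lambda(h)-\sigma\e$.

\medskip\noindent\emph{Step 1: consequences of minimality.}
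Let $C_{12}(x,y)=\int h_{13}(x,z)h_{23}(y,z)\,dz$, and define $C_{13},C_{23}$ in the same way. Varying the values of $h$ shows that, almost everywhere,
\begin{equation}\label{EL1}
\begin{gathered}
h=1\ \text{ where }\Gamma>0,\qquad h=0\ \text{ where }\Gamma<0,\\
\Gamma:=C_{12}+C_{13}+C_{23}-2(h_1+h_2+h_3)+\sigma.
\end{gathered}
\end{equation}
Since $C_{12}\leq h_1$, $C_{23}\leq h_2$ and $C_{13}\leq h_3$, we have $h_1+h_2+h_3\leq\sigma$ almost everywhere on $\{h>0\}$. Hence $h_i\leq\sigma$ almost everywhere.

Next multiply the measure on $X_1$ by $1+s\xi(x)$, with $\xi$ bounded and of mean zero, and differentiate at $s=0$. Writing $\Theta(x)=\iint h_{12}h_{13}h_{23}\,dy\,dz$, we find that
\begin{equation}\label{EL2}
\Phi(x):=h_1(x)^2-\sigma h_1(x)+\iint h\cdot(2h_2+2h_3-C_{23})\,dy\,dz-\Theta(x)
\end{equation}
is almost everywhere constant. The same holds on $X_2$ and $X_3$. After discarding null sets, these facts and the bound $h_i\leq\sigma$ hold at every point of each $X_i$.

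Let $\varphi(s)=\frac{26}9s^2-\frac{64}{81}s^3$. The complement of a rainbow kernel has density $\e_k=3/k-2/k^2$, and its value of $\Lambda$ is
\begin{equation}\label{Lk}
\Lambda_k=\kappa_k-1+3\e_k=26k^{-2}-56k^{-3}+O(k^{-4})=\varphi(\e_k)+O(k^{-4}).
\end{equation}
On $[0,\sigma]$, the function $\varphi(s)-\sigma s$ has second derivative between $5$ and $6$, and is minimized at some $\e_*=\frac9{52}\sigma+O(\sigma^2)$. Some $\e_k$ is within $O(\sigma^2)$ of $\e_*$. Therefore $\Psi(h)\leq\varphi(\e_*)-\sigma\e_*+O(\sigma^4)$. As $\Lambda(h)\geq0$, it follows that
\begin{equation}\label{upper}
\sigma/12\leq\e\leq\sigma,\qquad\Lambda(h)\leq\varphi(\e)-2(\e-\e_*)^2+O(d^4).
\end{equation}

\medskip\noindent\emph{Step 2: heavy pairs.}
Let $\tau=10^{-8}$. Call a pair in $X_i\times X_j$ \emph{heavy} if $h_{ij}>\tau$ there, and let $g_{ij}$ be the indicator of the heavy pairs. Put
\begin{gather*}
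\nu=g_{12}+g_{13}+g_{23},\qquad r=h\one_{\nu=0},\qquad v=\max(\nu-1,0),\qquad \hat h=h+v,\\
\hat\e=\int\hat h,\qquad G_{ij}=g_{ij}h_{ij},\qquad K_{ij}=G_{ij}+r_{ij}.
\end{gather*}
For $x\in X_i$, let $B_j(x)\subseteq X_j$ be the set of points forming a heavy pair with $x$, and let $d_{ij}(x)=|B_j(x)|$; here the order of $i,j$ matters. Then $d_{ij}\leq\sigma/\tau=O(d)$, and so $v_i=O(d^2)$. With $b_{ij}=d_{il}+d_{jl}$, regarded as a function on $X_i\times X_j$, we have
\begin{equation}\label{Kh}
K_{ij}\leq h_{ij}\leq K_{ij}+(1-g_{ij})b_{ij}.
\end{equation}

Define the numbers
$$e_i=\int G_{jl},\qquad f_i=\int G_{jl}^{3/2},\qquad\varrho_i=\int G_{jl}^2,\qquad s_i=e_i-\varrho_i,\qquad w=\hat\e-\sum_i\varrho_i.$$
Define also the following functions on $X_i$, integrating over the remaining variables and taking $j<l$:
\begin{gather*}
p_i=\int G_{ij}^{3/2},\qquad q_i=\int G_{il}^{3/2},\qquad S_i=\int G_{ij}+\int G_{il},\qquad Q_i=\int G_{ij}^2+\int G_{il}^2,\\
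\delta_i=\iint(1-h)G_{jl},\qquad N_i=\hat h_i-e_i+\delta_i.
\end{gather*}
Then $0\leq\delta_i\leq e_i$ and $\int\delta_i=s_i$. Integrating the inequality $r+\nu h\leq\hat h$ over two variables, and then over all three, gives
\begin{equation}\label{budget}
Q_i\leq p_i+q_i\leq S_i\leq N_i,\qquad\sum_ie_i\leq\hat\e,\qquad\int r+\sum_is_i\leq w.
\end{equation}
Also $\int N_i=\hat\e-\varrho_i$ and $\int(N_i-Q_i)=w$.

\medskip\noindent\emph{Step 3: the main inequality.}
Let $U=\sum_i\int(p_i-q_i)^2$ and $\hat V=\sum_i\Var(\hat h_i)$. We claim that
\begin{equation}\label{main}
\frac13\sum_i\int p_iq_i\leq\frac{\hat\e^2}9-\frac{\hat\e w}{180}-\frac U{72}+\frac{11}{12}\hat V.
\end{equation}
The computation is homogeneous. For its duration we divide $\hat h_i$, $w$ and all the numbers and functions of one variable just defined by $\hat\e$, so that $\hat\e=1$. Put $a_i=\hat h_i-1$ and $M_i=1-e_i\geq0$, so that $N_i=M_i+\delta_i+a_i$.

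By Cauchy--Schwarz, $(p_i+q_i)^2\leq Q_iS_i\leq N_i^2-(N_i-Q_i)N_i$. We have
$$(N_i-Q_i)N_i\geq\tfrac{19}{20}M_i(N_i-Q_i)-5a_i^2.$$
This is clear if $N_i\geq\frac{19}{20}M_i$. Otherwise $N_i-Q_i\leq M_i$, and
$$(N_i-Q_i)(\tfrac{19}{20}M_i-N_i)\leq M_i(|a_i|-M_i/20)\leq5a_i^2.$$
Next, $\Var(\delta_i)\leq s_i(e_i-s_i)=s_i\varrho_i$, so
$$\int N_i^2=(1-\varrho_i)^2+\Var(\delta_i+a_i)\leq(1-\varrho_i)^2+\tfrac65s_i\varrho_i+6\int a_i^2.$$
For $x\in\mathbb{R}^3$, let $\Sigma x$ be the sum of its coordinates and $\tilde x$ its projection to the plane $\Sigma x=0$. Using $\Sigma M\geq2$, $\Sigma\varrho=1-w$ and $\Sigma s\leq w$, we get
\begin{equation}\label{bal}
\sum_i\int(p_i+q_i)^2\leq\frac43-\frac w6-\frac{w^2}{15}+|\tilde\varrho|^2+\frac65\langle\tilde s,\tilde\varrho\rangle+11\hat V.
\end{equation}

To bound the terms with tildes, put $u=f-\varrho$. Then $0\leq u_i\leq s_i/2$, so $y=\frac65s-2u$ and $y'=\frac65s-u$ have nonnegative coordinates. Consequently $|\tilde y|^2\leq\frac23(\Sigma y)^2$ and $-\langle\tilde u,\tilde y'\rangle\leq\frac13\Sigma u\,\Sigma y'$. Hence
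\begin{align*}
|\tilde\varrho|^2+\tfrac65\langle\tilde s,\tilde\varrho\rangle
&=|\tilde f|^2+\langle\tilde f,\tilde y\rangle-\langle\tilde u,\tilde y'\rangle
\leq\tfrac52|\tilde f|^2+\tfrac19(\Sigma y)^2+\tfrac13\Sigma u\,\Sigma y'\\
&=\tfrac52|\tilde f|^2+\tfrac4{25}(\Sigma s)^2-\tfrac2{15}\Sigma s\,\Sigma u+\tfrac19(\Sigma u)^2
\leq\tfrac52|\tilde f|^2+\tfrac4{25}w^2.
\end{align*}
Moreover $U\geq\sum_{j<l}(f_j-f_l)^2=3|\tilde f|^2$ and $0\leq w\leq1$. So the right side of \eqref{bal} is at most $\frac43-\frac w{15}+\frac56U+11\hat V$. Since $4pq=(p+q)^2-(p-q)^2$, this proves \eqref{main}.

\medskip\noindent\emph{Step 4: the structure on average.}
By the inequality of arithmetic and geometric means,
$$E:=\frac13\sum_i\int(K_{ij}K_{il})^{3/2}-t(K)\geq0.$$
The function $r_{ij}$ vanishes on heavy pairs and is at most $\tau$, so $K_{ij}^{3/2}\leq G_{ij}^{3/2}+\sqrt\tau\,r_{ij}$. Thus
$$t(K)+E\leq\frac13\sum_i\int p_iq_i+2\sqrt\tau\,\sigma\int r\leq\frac13\sum_i\int p_iq_i+\frac{\hat\e w}{360}.$$
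Let $V=\sum_i\Var(h_i)$ and $D=V+dw+U+E$. We have $\hat V\leq\frac{23}{22}V+O(d^4)$ and $\Lambda(h)=3\e^2+V-t(h)$. So \eqref{main} gives
\begin{equation}\label{lower}
\Lambda(h)\geq3\e^2-\tfrac19\hat\e^2-\bigl(t(h)-t(K)\bigr)+cD-O(d^4).
\end{equation}

The quantity $D$ controls the heavy pairs, in the sense that
\begin{equation}\label{control}
\|K_{ij}-g_{ij}\|_1=O(D/d),\qquad|\{\nu=2\}|=O(D),\qquad\|d_{ij}-d\|_2^2=O(D+d^4).
\end{equation}
The first bound holds because $\int(g_{ij}-G_{ij})\leq s_l/\tau$ and $\int r\leq w$. Replacing $K$ by $g$ therefore changes $E$ by $O(D)$. It also turns $E$ into $\frac13|\{\nu=2\}|$, which gives the second bound.

For the third, write $\simeq$ when a difference has squared $L^2$ norm $O(D+d^4)$. This is the case for a difference that is $O(d)$ pointwise and $O(w)$ in $L^1$. So, for $j<l$,
$$d_{ij}\simeq p_i\simeq q_i\simeq d_{il},\qquad p_i+q_i\simeq N_i\simeq\e-e_i.$$
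Hence $d_{ij}\simeq(\e-e_i)/2$ for all $j\neq i$. Integrating gives $2e_l+e_i\simeq\e$ for all $l\neq i$. Thus $e_i\simeq d$ and $d_{ij}\simeq d$.

We now apply \eqref{lower} twice. First, $\hat\e=\e+O(d^2)$, and $t(h)-t(K)=O(d^3)$ by \eqref{Kh}. Comparison with \eqref{upper} gives $D=O(d^3)$.

This lets us evaluate the two error terms. By \eqref{control},
$$\sum_i\int g_{ij}g_{il}=3d^2+O(d^{5/2}),\qquad t(g)=\frac13\Bigl(\sum_i\int g_{ij}g_{il}-|\{\nu=2\}|\Bigr)=d^2+O(d^{5/2}).$$
Since $v=\sum_ig_{ij}g_{il}-g_{12}g_{13}g_{23}$, we get $\frac19\hat\e^2=d^2+\frac43d^3+O(d^{7/2})$.

Next expand $t(K+(1-g)b)-t(K)$. The terms with one factor $(1-g)b$ are at most
$$O(d)\Bigl(|\{\nu=2\}|+d\max_{ij}\|K_{ij}-g_{ij}\|_1\Bigr)=O(d^4).$$
In the other terms we bound $1-g$ by $1$, and replace $b$ by $2d$ at a cost $O(d^{7/2})$. As $\int K_{ij}=d+O(d^{3/2})$, they contribute at most $12d^3+8d^3+O(d^{7/2})$. So \eqref{lower} becomes
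$$\Lambda(h)\geq26d^2-\tfrac{64}3d^3+cD-O(d^{7/2})=\varphi(\e)+cD-O(d^{7/2}).$$
A second comparison with \eqref{upper} yields
\begin{equation}\label{tiny}
D=o(d^3),\qquad\sigma=\bigl(\tfrac{52}3+o(1)\bigr)d,\qquad t(h)=(1+o(1))d^2.
\end{equation}

We record one more consequence:
\begin{equation}\label{codeg}
\|C_{23}-d\,g_{23}\|_2^2=o(d^3).
\end{equation}
Indeed, by \eqref{Kh}, $C_{23}=\int K_{12}K_{13}\,dx+O(d^2)$ pointwise. This integral is within $o(d^2)$ in $L^1$ of $C'=\int g_{12}g_{13}\,dx$. Both $\int(1-g_{23})C'$ and $\int g_{23}(d_{21}-C')$ are integrals of nonnegative functions, and are at most $|\{\nu=2\}|$. Hence $\|C'-d\,g_{23}\|_1=o(d^2)$ by \eqref{control}. All these functions are $O(d)$, and \eqref{codeg} follows.

\medskip\noindent\emph{Step 5: the structure at every point.}
The constant $\Phi$ in \eqref{EL2} equals its mean, which by \eqref{tiny} is
$$\int h_1^2+2\int h_2^2+2\int h_3^2-\sigma\e-2t(h)=(-9+o(1))d^2.$$
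Fix any $x\in X_1$, and put $H=h_1(x)/d$ and $u=d^{-1}\iint h(x,y,z)g_{23}(y,z)\,dy\,dz$. Note that $u\leq1+o(1)$. The function $h(x,\cdot,\cdot)$ has $L^2$ norm $O(\sqrt d)$. By Cauchy--Schwarz, \eqref{tiny} and \eqref{codeg}, we may replace $h_2,h_3$ by $3d$ and $C_{23}$ by $d\,g_{23}$ in \eqref{EL2}, with error $o(d^2)$. This gives
\begin{equation}\label{point}
H^2-\tfrac{16}3H-u-\Theta(x)/d^2=-9+o(1).
\end{equation}

Let $\beta(y)$ be $h_{12}(x,y)$ if this exceeds $d^{1/4}$, and $0$ otherwise. Define $\gamma(z)$ from $h_{13}(x,z)$ in the same way. Put $p=\int\beta/d$ and $q=\int\gamma/d$. The supports of $\beta$ and $\gamma$ have measure $O(d^{3/4})$. So the three sets of pairs $(y,z)$ given by $\beta(y)>0$, by $\gamma(z)>0$ and by $g_{23}(y,z)=1$ overlap in measure $o(d)$. Hence $p+q+u\leq H+o(1)$. By \eqref{Kh}, \eqref{control} and \eqref{tiny},
$$\Theta(x)=\iint\beta\gamma\,g_{23}+o(d^2)\leq\bigl(\min(pq,p,q)+o(1)\bigr)d^2.$$
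Here we used $\int\beta\,|d_{23}-d|=o(d^2)$ and its analogue for $\gamma$.

We claim that on the region $p,q\geq0$, $0\leq u\leq1$, $p+q+u\leq H$,
$$H^2-\tfrac{16}3H-u-\min(pq,p,q)\geq-9,$$
with equality only at $p=q=u=1$, $H=3$. To see this, note that $\min(pq,p,q)\leq\psi(p+q)$, where $\psi(s)=\min(s^2/4,s/2)$ is increasing and $1$-Lipschitz. If $H\leq1$, the expression is at least $H^2-\frac{19}3H>-9$. If $H\geq1$, it is at least $H^2-\frac{16}3H-1-\psi(H-1)$. The latter decreases strictly on $[1,3]$, increases strictly afterwards, and equals $-9$ at $H=3$. Finally, for $H=3$ the function $u+\psi(3-u)$ increases strictly on $[0,1]$, so equality forces $u=1$ and then $p=q=1$.

As $H$ is bounded, compactness and \eqref{point} now give
$$H=3+o(1),\qquad p,q=1+o(1),\qquad\iint\beta\gamma\,g_{23}=(1+o(1))d^2.$$
It follows that $\iint\beta\,g_{23}(1-\gamma)=o(d^2)$. So some $y$ has $|B_3(y)|=d+o(d)$ and $\int_{B_3(y)}(1-\gamma)=o(d)$. Thus $\gamma$ is within $o(d)$ in $L^1$ of an indicator function, and hence of the indicator of $\{\gamma>\tau\}=B_3(x)$. The same holds for $\beta$ and $B_2(x)$.

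Call two sets \emph{joined} if the non-heavy pairs between them have measure $o(d^2)$. By symmetry, we have shown the following for every point $x$ of every $X_i$:
\begin{itemize}
\item $h_i(x)=3d+o(d)$;
\item $B_j(x)$ and $B_l(x)$ have measure $d+o(d)$ and are joined;
\item $\|h_{ij}(x,\cdot)\one_{\{h_{ij}(x,\cdot)>d^{1/4}\}}-\one_{B_j(x)}\|_1=o(d)$.
\end{itemize}
The last property gives $C_{12}(x,y)=|B_3(x)\cap B_3(y)|+o(d)$ for all $x,y$, and likewise for $C_{13}$ and $C_{23}$.

\medskip\noindent\emph{Step 6: the colours.}
Write $A\approx A'$ if $|A\triangle A'|=o(d)$. If $A_i\subseteq X_i$ and $A_j\subseteq X_j$ have measure $d+o(d)$ and are joined, then $B_j(x)\approx A_j$ for all $x\in A_i$ outside an exceptional set of measure $o(d)$. A \emph{block} is a triple $(A_1,A_2,A_3)$ of pairwise joined sets of measure $d+o(d)$.

Every point has a block containing its two neighbourhoods. For $x\in X_1$, take $A_2=B_2(x)$ and $A_3=B_3(x)$. Choose $y$ with $B_3(y)\approx A_3$, and put $A_1=B_1(y)$, which is joined to $A_3$. Some $z\in A_3$ has $B_1(z)\approx A_1$ and $B_2(z)\approx A_2$, so $A_1$ is also joined to $A_2$.

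Two blocks either satisfy $A_i\approx A_i'$ for all $i$, or satisfy $|A_i\cap A_i'|=o(d)$ for all $i$. Indeed, if $A_i\cap A_i'$ contains a point outside the exceptional sets, then $A_j\approx A_j'$ for both $j\neq i$. Repeating the argument with $j$ in place of $i$ gives $A_i\approx A_i'$.

So having almost equal blocks is an equivalence relation on $X_1\sqcup X_2\sqcup X_3$. Call its classes \emph{colours}. Then $C_{ij}$ is $d+o(d)$ on pairs of the same colour and $o(d)$ on all other pairs. In particular the colours are measurable, and
$$\Gamma/d=\#\{\text{pairs of the same colour in the triple}\}-\tfrac23+o(1).$$
By \eqref{EL1}, $W$ is almost everywhere the indicator of the triples with three different colours.

All but $o(d)$ of $B_j(x)$ has the colour of $x$. Conversely, almost every pair of the same colour is heavy. Hence there are $k=(1+o(1))/d$ colours, and each has measure $(1+o(1))/k$ in each $X_i$.

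\medskip\noindent\emph{Step 7: the sizes of the colours.}
Let colour $s$ have measures
$$x_s=(1+\xi_s)/k,\qquad y_s=(1+\eta_s)/k,\qquad z_s=(1+\zeta_s)/k.$$
The sequences $\xi,\eta,\zeta$ have mean zero and are uniformly $o(1)$. Averaging over $s$, put $\Delta=\E(\xi^2+\eta^2+\zeta^2)$ and $Y=\E(\xi\eta+\xi\zeta+\eta\zeta)$, so that $|Y|\leq\Delta$ and $Y\geq-\Delta/2$.

By inclusion--exclusion, $\Psi(h)$ is a polynomial, independent of $k$, in $\sigma$ and the sums $m_{abc}=\sum_sx_s^ay_s^bz_s^c$. Give $\sigma$ weight $1$ and $m_{abc}$ weight $a+b+c-1$. We have $m_{abc}=k^{1-a-b-c}(1+O(\Delta))$. So the terms of weight at least $3$ differ by $O(k^{-3}\Delta)$ from their values at equal sizes. The remaining terms are
$$\sum_s\bigl[x_s(y_s+z_s+m_{011})^2+y_s(x_s+z_s+m_{101})^2+z_s(x_s+y_s+m_{110})^2\bigr]-m_{111}-\sigma\e',$$
where $\e'=m_{110}+m_{101}+m_{011}=(3+Y)/k$.

Each of the three weighted sums of squares is $\e'^2$ plus a variance, and the three variances add up to $k^{-2}(2\Delta+2Y+o(\Delta))$. Also $m_{111}=k^{-2}(1+Y+o(\Delta))$. So $\Psi(h)$ exceeds its value at equal sizes by
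$$k^{-2}\bigl(18Y+2\Delta+2Y-Y-\tfrac{52}3Y+o(\Delta)\bigr)\geq\bigl(\tfrac76-o(1)\bigr)k^{-2}\Delta.$$
Minimality forces $\Delta=0$. Thus $W$ is a rainbow kernel.
\end{proof}

Let $\ell_k$ be the affine function that agrees with $P$ on $[\a_k,\a_{k+1}]$.

\begin{cor}\label{C:line}
For every large $k$ and every kernel $W$, we have $t(W)\geq\ell_k(\int W)$. If $k$ is fixed and $t(W^n)-\ell_k(\int W^n)\to0$, then the $L^1$ distance from $W^n$ to the set of rainbow kernels with $k$ or $k+1$ colours tends to $0$.
\end{cor}

\begin{proof}
The points $(\e_k,\Lambda_k)$ lie on the graph of a function that is analytic near $0$. By \eqref{Lk} it equals $\varphi(s)+O(s^4)$, so it is strictly convex near $0$. Hence $\ell_k$ has slope $3-\sigma_k$ with $0<\sigma_k\to0$. Moreover, among all large $j$, the difference $\kappa_j-\ell_k(\a_j)$ is nonnegative and vanishes only for $j=k,k+1$.

Theorem \ref{T:rainbow} now gives the inequality, and identifies the cases of equality. The last assertion follows by compactness, because convergence in $\|\cdot\|_\square$ of kernels to a $\{0,1\}$-valued step function implies convergence in $L^1$.
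\end{proof}

\subsection{Families of kernels}\label{S:fam}
An ergodic system will give us a family of kernels rather than a single one. Let $Z$ be a compact metrizable abelian group. Give $Z_s=\{(a_1,a_2,a_3)\in Z^3:a_1+a_2+a_3=s\}$ its natural probability measure.

A \emph{family} is a measurable collection $(W^\zeta)_{\zeta\in Z_0}$ of kernels on $[0,1]^3$. Its \emph{density} is $\int_{Z_0}\int W^\zeta$. Define functions on $(Z\times[0,1])^2$ by
$$F_{ij}(a_i,x_i;a_j,x_j)=W^\zeta_{ij}(x_i,x_j),$$
where $\zeta$ is the unique point of $Z_0$ with coordinates $a_i$ and $a_j$ in positions $i$ and $j$. Put
$$J(s)=\int_{Z_s}\int_{[0,1]^3}F_{12}F_{13}F_{23}.$$
Then
\begin{equation}\label{J}
J(0)=\int_{Z_0}t(W^\zeta)\,d\zeta,\qquad\int_ZJ(s)\,ds=t(F).
\end{equation}
Two coordinates of a point of $Z_s$ are independent. So $J$ is Lipschitz in the $L^1$ norms of the $F_{ij}$, uniformly in $s$. When the $F_{ij}$ are indicators of rectangles, $J$ is a convolution of bounded functions. Hence $J$ is always continuous.

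A family can reach $J(0)=P(\a)$ by mixing $k$ colours with $k+1$ colours. The next result shows that $J$ is then larger somewhere else.

\begin{prop}\label{P:mix}
Let $k$ be large and $\a_k<\a<\a_{k+1}$. There is $\eta>0$ such that every family of density $\a$ has $\max J\geq P(\a)+\eta$.
\end{prop}

\begin{proof}
Suppose that a sequence of families has $\max J\leq P(\a)+o(1)$, with $k$ and $\a$ fixed. By \eqref{J} and Corollary \ref{C:line}, we can replace every $W^\zeta$ by a rainbow kernel with $k$ or $k+1$ colours, at a mean $L^1$ cost $o(1)$. A countable dense set of rainbow kernels makes the choice measurable. This changes $t(F)$ and the density by $o(1)$.

It therefore suffices to consider a family of such rainbow kernels, a proportion $\lambda$ of which have $k$ colours, and to prove that
\begin{equation}\label{mix}
t(F)\geq\lambda\kappa_k+(1-\lambda)\kappa_{k+1}+c\,\omega k^{-3},\qquad\text{where }\omega=\lambda(1-\lambda).
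\end{equation}

Let $d+\xi(\zeta)$ be the reciprocal of the number of colours of $W^\zeta$, where $d$ is constant and $\int\xi=0$. Then $|\xi|\leq k^{-2}$ and $\int\xi^2\leq\omega k^{-4}$. Write $\xi_{ij}$ for $\xi$ as a function of $(a_i,a_j)$. We have
$$F_{ij}=(1-2d-2\xi_{ij})(1-g_{ij}),$$
where $g_{ij}$ indicates equal colours. The degree of $(a_i,x_i)$ in either $g_{ij}$ or $g_{il}$ is $D_i=d+\E(\xi\mid a_i)$. Let $\Upsilon$ be the measure of the triples on which exactly two of the $g_{ij}$ equal $1$. Then $t(g)=\frac13(\sum_i\int D_i^2-\Upsilon)$, so
$$t(1-g)=1-3d+\sum_i\int D_i^2-t(g)\geq(1-d)(1-2d)+\Upsilon/3.$$

Expand $t(F)$ in the $\xi_{ij}$. The terms containing at least two of them are $O(\omega k^{-4})$. A term containing one of them is a bounded multiple of, for example,
$$\int\xi\,(1-d-\xi)(1-D_1-D_2)+\int\xi_{12}(1-g_{12})g_{13}g_{23}=O(\omega k^{-4}+k^{-2}\Upsilon).$$
By Taylor's formula, $(1-d)(1-2d)^4=\lambda\kappa_k+(1-\lambda)\kappa_{k+1}+O(\omega k^{-4})$. Hence
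$$t(F)\geq\lambda\kappa_k+(1-\lambda)\kappa_{k+1}+\Upsilon/4-O(\omega k^{-4}).$$

It remains to show that $\Upsilon\geq c\,\omega k^{-3}$. The integral operators $\tilde g_{ij}=g_{ij}/\sqrt{D_iD_j}$ have norm at most $1$, by Schur's test. Expanding around $d$, where the linear terms have mean zero, gives
\begin{gather*}
\|\tilde g_{ij}\|_{\mathrm{HS}}^2=\int\frac{d+\xi_{ij}}{D_iD_j}=\frac1d+O(\omega/k),\\
t(\tilde g)\geq\int\frac{(d+\xi_{12})(d+\xi_{13})}{D_1D_2D_3}-(k+1)^3\Upsilon=\frac1d-(k+1)^3\Upsilon+O(\omega/k).
\end{gather*}
By H\"older's inequality for Schatten norms, one of the three operators has singular values $s_n\in[0,1]$ with $\sum s_n^3\geq t(\tilde g)$. Since $\dist(s^2,\Z)\leq4(s^2-s^3)$ on $[0,1]$, and $\sum s_n^2$ is the squared Hilbert--Schmidt norm, we obtain
$$\dist(1/d,\Z)\leq4(k+1)^3\Upsilon+O(\omega/k).$$
But $1/d=k(k+1)/(k+\lambda)$ is at distance at least $\omega/2$ from $\Z$. This proves \eqref{mix}.
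\end{proof}

\section{Bernoulli systems and magic systems}\label{S:sys}

We now pass from kernels to systems and back.

\subsection{Bernoulli systems}
The following construction goes back to Chu \cite{Chu}. Mandache \cite{M} uses its finitary form.

\begin{lem}\label{L:bern}
There is a weakly mixing system $(X,\mu,T_1,T_2)$ with the following property. For every kernel $W$ there is a set $A$ with $\mu(A)=\int W$ and $c_n(A)=t(W)$ for all $n\neq0$.
\end{lem}

\begin{proof}
Let $X=([0,1]^\Z)^3\times[0,1]^{\Z^2}$ with product measure. Let $S$ be the shift on $[0,1]^\Z$, and $S_1,S_2$ the two shifts on $[0,1]^{\Z^2}$. Put
$$T_1=\mathrm{id}\times S\times S\times S_1,\qquad T_2=S\times\mathrm{id}\times S\times S_2.$$
These commute, and $T_1T_2$ is mixing. The set $A=\{(x,y,z,u):u_{0,0}<W(x_0,y_0,z_0)\}$ has measure $\int W$. For $n\neq0$,
\[c_n(A)=\int W(x_0,y_0,z_0)W(x_0,y_n,z_n)W(x_n,y_0,z_n)=t(W).\qedhere\]
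\end{proof}

\subsection{Magic systems}
Let $\I_1,\I_2,\I_3$ be the $\sigma$-algebras of sets invariant under $T_1$, $T_2$ and $T_1T_2^{-1}$. We use the following result of Chu \cite[Section 4.1, Proposition 4.2]{Chu}, which rests on Host's magic extensions \cite{H}.

\begin{thm}[Chu]\label{T:chu}
Every ergodic system $(X,\mu,T_1,T_2)$ has an ergodic extension with the following property. Let $A\subseteq X$ be measurable, lift it to the extension, and put $f_{ij}=\E(\one_A\mid\I_i\vee\I_j)$ there. Then for every $\lambda\in\mathbb{C}$ with $|\lambda|=1$,
$$\lim_{N-M\to\infty}\frac1{N-M}\sum_{M\leq n<N}\lambda^n\Bigl(c_n(A)-\int f_{12}\cdot f_{13}\circ T_1^n\cdot f_{23}\circ T_2^n\Bigr)=0.$$
\end{thm}

The next proposition is essentially Chu's description of this extension, in the language of families.

\begin{prop}\label{P:struct}
For every set $A$ in an ergodic system there is a family of density $\mu(A)$ such that $\{n:c_n(A)>\max J-\eta\}$ is syndetic for every $\eta>0$. If the system is weakly mixing, then $\int W^\zeta=\mu(A)$ for almost every $\zeta$.
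\end{prop}

\begin{proof}
Work in the extension of Theorem \ref{T:chu}, and let $Y_i$ be the factor defined by $\I_i$. By ergodicity, the $Y_i$ are pairwise independent, and $(Y_1,T_2)$ and $(Y_2,T_1)$ are ergodic. Let $Z$ be the dual of the group of eigenvalues common to the last two systems. Choosing eigenfunctions multiplicatively gives maps $\pi_i\colon Y_i\to Z$ for $i=1,2$, and a topological generator $\theta\in Z$, with
$$\pi_1\circ T_2=\pi_1+\theta,\qquad\pi_2\circ T_1=\pi_2+\theta.$$
The map $\pi_3=-\pi_1-\pi_2$ is $\I_3$-measurable, and $\pi_3\circ T_1=\pi_3-\theta$.

For a bounded function $u_i$ on $Y_i$, write $\E(u_i\mid\pi_i)=\bar u_i\circ\pi_i$. The function $\E(u_3\mid\I_1\vee\I_2)$ on $Y_1\times Y_2$ is invariant under $T_2^{-1}\times T_1$. So it lies in the closed span of the products of two eigenfunctions with the same eigenvalue. It is therefore a function of $\pi_1+\pi_2$, and must equal $\bar u_3\circ\pi_3$. Hence
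\begin{equation}\label{joint}
\int u_1u_2u_3=\int_{Z_0}\bar u_1(a_1)\bar u_2(a_2)\bar u_3(a_3).
\end{equation}

Choose measurable maps $Z\times[0,1]\to Y_i$ that send Lebesgue measure on $\{a\}\times[0,1]$ to the conditional measure given $\pi_i=a$. By \eqref{joint}, they send the natural measure on $Z_0\times[0,1]^3$ to the joint law of $Y_1,Y_2,Y_3$. The pullback of $\E(\one_A\mid\I_1\vee\I_2\vee\I_3)$ is then a family of density $\mu(A)$. The pullback of $f_{ij}$ is the function $F_{ij}$ of Section \ref{S:fam}.

We claim that
$$\int f_{12}\cdot f_{13}\circ T_1^n\cdot f_{23}\circ T_2^n=J(-n\theta).$$
By linearity and approximation, it is enough to check this for products $f_{12}=u_1u_2$, $f_{13}=v_1v_3$ and $f_{23}=w_2w_3$, where the subscript indicates the factor. The left side is then $\int(u_1v_1)(u_2w_2)\cdot(v_3w_3)\circ T_1^n$, and \eqref{joint} gives the claim.

Take a continuous function $\psi\geq0$ on $Z$, not identically zero, supported where $J(-s)>\max J-\eta/2$. Approximate $\psi$ uniformly by linear combinations of characters. By Theorem \ref{T:chu}, the averages of $\psi(n\theta)(c_n(A)-J(-n\theta))$ over long intervals tend to $0$. Those of $\psi(n\theta)$ tend to $\int\psi>0$. So every sufficiently long interval contains an $n$ with $c_n(A)>\max J-\eta$.

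Finally, $\int W^\zeta$ represents $\E(\one_A\mid\pi_1,\pi_2)$. A nontrivial character of $(\pi_1,\pi_2)$ is a joint eigenfunction with a nontrivial pair of eigenvalues. If the original system is weakly mixing, the projection of this character to that system vanishes. Hence $\E(\one_A\mid\pi_1,\pi_2)$ is constant.
\end{proof}

\section{Proofs of the main theorems}

Lemma \ref{L:bern} gives $\kappa\leq m$. Proposition \ref{P:struct}, together with \eqref{J} and Jensen's inequality, gives $\kappa\geq\check m$. This proves \eqref{sandwich}.

\begin{proof}[Proof of Theorem \ref{T:small}]
Let $G$ be a Ruzsa--Szemer\'edi graph, and let $W$ be the indicator of its triangles. Then $\int W=\a(G)$, and $W_{ij}$ equals $1/N_l$ on edges and $0$ elsewhere. So
$$\kappa(\a(G))\leq t(W)=M/(N_1N_2N_3)^2=L(G)\a(G)^4,$$
which gives the upper bound.

For the lower bound, let $0<\beta\leq\a$. By \eqref{scale}, $m(s)\geq m(\beta/2)(2s/\beta-1)$ for all $s\in[0,1]$. The right side is affine in $s$, so
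$$\kappa(\beta)\geq\check m(\beta)\geq m(\beta/2).$$
Write $m(\beta/2)=L(\beta/2)^4$. Proposition \ref{P:sample} gives $R(\a)\leq R(\beta/2)=O(L\log^8(2L))$. Hence $L\geq cR(\a)/\log^8(2R(\a))$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:large}]
Mandache's kernel on $\{0,1\}^3$, the indicator of the triples that are not constant, has density $3/4$ and $t(W)=13/32$. Proposition \ref{P:34} gives $\check m(3/4)\geq13/32$. The first assertion now follows from \eqref{sandwich}.

For large $k$, rainbow kernels give $m(\a_k)\leq\kappa_k$, and Corollary \ref{C:line} gives $\check m\geq\ell_k$. So $\check m=P$ on $[\a_k,\a_{k+1}]$, and (1) follows from \eqref{sandwich}. For $\a_k<\a<\a_{k+1}$, Propositions \ref{P:mix} and \ref{P:struct} give $\kappa(\a)>P(\a)$.

By \eqref{scale}, $m(\a)\leq(\a/\a_{k+1})^3\kappa_{k+1}$. This function agrees with $P$ at $\a_{k+1}$. Both have derivative $3+O(1/k)$ on $(\a_k,\a_{k+1})$, an interval of length $O(k^{-2})$. So they differ by $O(k^{-3})$, which proves (2).

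Thus $\kappa$ and $m$ lie strictly above one of their chords, and are not convex. The expansion at $1$ follows from (2) and \eqref{Lk}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:variants}]
For (1), the upper bound is Lemma \ref{L:bern}. In a weakly mixing system, Proposition \ref{P:struct} gives a family with $J(0)=\int t(W^\zeta)\,d\zeta\geq m(\mu(A))$. This is the lower bound.

For (2), Berger \cite[Corollary 1.3]{Ber} proved that the left side is at least $(\check m(\a)-o(1))N^2$, and $\check m(\a)=P(\a)$ by Theorem \ref{T:large}.

For the upper bound we may assume that $\a<1$. Write $\a=\lambda\a_k+(1-\lambda)\a_{k+1}$, and enlarge $k_0$ so that $\kappa_k\geq1/2$. Let $W$ and $W'$ be rainbow kernels with $k$ and $k+1$ colours, and take independent uniform variables $x_a,y_b,z_c\in[0,1]$. Put $(a,b)$ in $A$ if
$$W(x_a,y_b,z_{a+b})=1\ \text{ and }\ b\leq\lambda N,\qquad\text{or}\qquad W'(x_a,y_b,z_{a+b})=1\ \text{ and }\ b>\lambda N.$$
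The expected size of $A$ is $\a N^2+O(N)$.

Fix $n\neq0$, and suppose that $uN$ of the pairs of rows $(b,b+n)$ meet both strips. At most $(\lambda-u)N+1$ pairs lie in the first strip, and at most $(1-\lambda-u)N+1$ lie in the second. A corner lying in one strip belongs to $A$ with probability $\kappa_k$ or $\kappa_{k+1}$ respectively. So the expected number of corners in $A$ with difference $n$ is at most
$$\bigl((\lambda-u)\kappa_k+(1-\lambda-u)\kappa_{k+1}+u\bigr)N^2+O(N)\leq P(\a)N^2+O(N).$$

Each of the $O(N)$ variables affects this count, and $|A|$, by $O(N)$. By the bounded differences inequality and a union bound over $n$, with high probability all these quantities are within $N^{7/4}$ of their means. Adding $o(N^2)$ points to $A$ makes $|A|\geq\a N^2$, and changes each count by $o(N^2)$.
\end{proof}

\end{document}
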